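# The mass term on matrix D-branes in curved space and the ordering problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

The mass term of the non-Abelian gauge field on matrix D-branes in curved space is derived from the two-dimensional σ-model. Contrary to earlier conclusions, it is present when the matrix-valued Dirichlet condition is imposed as a constraint. For branes at points of a manifold with background fields $G,B,\Phi$, we obtain the linearized RG β-functions of the off-diagonal fields through one loop, to all orders in the ratio of separation to curvature radius. In Ricci-flat space the one-loop correction always lowers the gauge boson mass below the value given by the geodesic distance, unless the Jacobi curvature along the geodesic vanishes. We also solve the ordering problem posed by these masses. On every Ricci-flat Kähler threefold we construct, locally and to all orders, the supersymmetric matrix action conjectured by Douglas, Kato and Ooguri, together with one that reproduces the corrected mass.

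## 1 Introduction

A stack of $N$ D-branes carries a $U(N)$ gauge field, and its position is a matrix [1]. We consider open strings in $\mathbb R^{p+1}\times\mathcal M$. The branes fill the flat factor, with coordinates $Y^M$, and carry the gauge field $A_M(Y)$. Their position in $\mathcal M$ is described by Hermitian matrices $f^i(Y)$. The fields $G,B,\Phi$ live on $\mathcal M$, and there is no RR background. For a single brane, the equations of motion follow from conformal invariance on the world sheet [2].

Dorn extended this approach to matrices [3,4]. He sandwiched $f$ between auxiliary boundary fields, imposed the result as a Dirichlet condition, and found lowest order β-functions with symmetrized matrix ordering. They lack the term that makes the gauge field massive when the branes are separated, and ref. [4] concluded that renormalization destroys T-duality. In flat space the term was later recovered in a modified model with a dynamically realized boundary condition, while the original model was still found to miss it [5].

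In flat space the non-Abelian action has meanwhile been constructed to all orders in $\alpha'$ [6]. Less is known in curved space. Couplings to background fields follow from T-duality [7], and they have been computed at linear order in the background, where they reproduce the linearized geodesic distance [8,9]. Beyond that order, general covariance leaves the action undetermined [10].

Douglas therefore took it as an axiom that all off-diagonal fields have a mass proportional to the geodesic distance $\ell$ between the branes [11]. He left the world sheet calculation open and noted that $\alpha'$ corrections could violate the axiom [11,12]. He solved the associated ordering problem in one complex dimension. In three complex dimensions, Douglas, Kato and Ooguri (DKO) showed that the axiom and supersymmetry require Ricci flatness. They argued that this is also sufficient, and checked it through sixth order in the matrix coordinates [13].

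Section 2 shows that the model of [3,4] contains the mass term. Section 3 computes the β-functions of the off-diagonal fields in curved space. In section 4 we prove that their one-loop part has a definite sign, so that the axiom fails at this order in every Ricci-flat space that is not flat. The final section 5 proves the DKO conjecture and shows that the corrected mass can be realized as well. Sections 2 and 3 use σ-model perturbation theory. The inequality of section 4 and the existence statement of section 5 are exact statements about differential equations and convergent power series.

## 2 Matrix-valued boundary conditions and T-duality

Let $s\in[0,2\pi]$ parametrize the boundary of the disk. The auxiliary fields $\bar\zeta,\zeta$ of [3,4] implement path ordering,

$$\Big\langle\prod_j\bar\zeta M_j\zeta(s_j)\Big\rangle_\zeta=\operatorname{tr}P\prod_jM_j(s_j).\tag{1}$$

The model is

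$$Z=\Big\langle\int DY\int_{X^i|_\partial=\bar\zeta f^i\zeta}DX\;\exp\Big(-S[Y,X]+i\oint\bar\zeta A_M\zeta\,\dot Y^Mds\Big)\Big\rangle_\zeta ,\tag{2}$$

with $S$ the usual bulk action.

We begin with flat $\mathcal M$ and write $\bar\zeta f\zeta(s)=\sum_nx_ne^{ins}$. The harmonic extension of these boundary values has action $\sum_n|n||x_n|^2/2\alpha'$. Up to a constant, and with a cutoff $\epsilon$, the $X$-integral is therefore

$$\mathcal F_\epsilon[x]=\exp\Big(-\frac1{2\alpha'}\sum_n|n|e^{-\epsilon|n|}|x_n|^2\Big).\tag{3}$$

In the dual model, a field $\tilde X$ with free ends couples to $\bar\zeta\tilde A_i\zeta(s)=\sum_na_ne^{ins}$. Its regularized boundary propagator is $\alpha'\sum_{n\ne0}e^{-\epsilon|n|+ins}/|n|$, and the Gaussian integral gives

$$\exp\Big(-2\pi^2\alpha'\sum_n|n|e^{-\epsilon|n|}|a_n|^2\Big).$$

This equals (3) for $f^i=-2\pi\alpha'\tilde A_i$. Without the cutoff, the identity goes back to [3,5].

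For $\epsilon>0$ the kernel in (3) is smooth, so the path-ordered series generated by (1) converges for each smooth $Y(s)$. With a common regularization of the $Y$-integral, the two models thus agree at finite cutoff, and they have the same β-functions. We define these as derivatives with respect to the logarithm of a length, use mostly plus signature, and set $D_M=\partial_M-i[A_M,\cdot\,]$. The lowest order free end result $\alpha'D^\mu F_{\mu\lambda}$ [14] then becomes

$$\beta^{(A)}_L=\alpha'D^MF_{ML}+\frac{i}{4\pi^2\alpha'}[f^i,D_Lf^i],\qquad
\beta^{(f)i}=\alpha'D^2f^i-\frac1{4\pi^2\alpha'}[f^j,[f^j,f^i]].\tag{4}$$

It remains to locate the negative power of $\alpha'$ in (2). Take $f=\operatorname{diag}(x_1,\dots,x_N)$ constant and expand in the off-diagonal gauge field. Consider matrix units $E_{ab}$ and $E_{ba}$ inserted at $s_1$ and $s_2$. By (1), every $f$ on one arc between the insertions is replaced by $x_a$, and every $f$ on the other arc by $x_b$. Since this holds for each monomial, the $X$-integral is evaluated on a *step function*. For this function

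$$|x_n|^2=|x_a-x_b|^2\,\frac{1-\cos n(s_1-s_2)}{2\pi^2n^2},$$

and as $\epsilon\to0$ eq. (3) becomes

$$\mathcal F_\epsilon\simeq\Big(\frac{\epsilon}{|2\sin\frac{s_1-s_2}2|}\Big)^{2h},\qquad h=\frac{|x_a-x_b|^2}{4\pi^2\alpha'}.\tag{5}$$

The insertion has acquired the additional dimension $h$. This contributes $-hA_{L,ab}$ to the β-function, in agreement with (4).

The mass term is thus the logarithmically divergent classical action of a jump. The power counting of [4] concerns loops around smooth boundary values and does not apply to it. In [5] the divergence of the bilocal term (3) was left out of the analysis of the constrained model.

The step function argument did not use flatness. On any $\mathcal M$, the $(a,b)$ fields in (2) couple to operators that change the Dirichlet condition from $x_a$ to $x_b$. Their linearized β-functions are fixed by the dimensions of these operators, with no need for an ordering prescription.

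## 3 RG β-functions at finite separation

To the order needed, conformal invariance of the background and of the diagonal configuration requires [15,2]

$$R_{ij}-\tfrac14H_{ikl}H_j{}^{kl}+2\nabla_i\nabla_j\Phi=0,\qquad \nabla^k(e^{-2\Phi}H_{kij})=0,\qquad\partial_i\Phi(x_a)=0,\tag{6}$$

where $H=dB$. We assume that $x_a$ and $x_b$ are joined by a unique shortest geodesic $\gamma(\sigma)$, $0\le\sigma\le\ell$, along which they are not conjugate. Its unit tangent is $t$. We expand in $\alpha'$ at fixed geometry, so $\ell$ may be comparable to the curvature radius.

A conformal map takes the neighbourhood of the jump to a strip, whose width we choose to be $\ell$. The lowest dimension $h$ in the $(a,b)$ sector is related to the ground state energy by $E=\frac\pi\ell(h-\frac c{24})$. The dilaton term vanishes on the flat strip, and the Lorentzian action is

$$S=\frac1{4\pi\alpha'}\int d\tau\,d\sigma\,\big[G(\dot X,\dot X)-G(X',X')+2B(\dot X,X')\big].$$

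The equation of motion $\nabla_\tau\dot X-\nabla_\sigma X'=H(\cdot,\dot X,X')$ has the static solution $X=\gamma(\sigma)$, with energy $\ell/4\pi\alpha'$. Its contribution $\ell^2/4\pi^2\alpha'$ to $h$ is the familiar geodesic term, see e.g. [12,16].

We expand around $\gamma$ in a parallel orthonormal frame. The longitudinal fluctuation is free. The $n=\dim\mathcal M-1$ transverse fluctuations vanish at both ends and have the Lagrangian

$$\frac1{4\pi\alpha'}\big(\dot\xi^2-\xi'^2+\xi\mathcal R\xi+\xi\mathcal H\dot\xi\big),\qquad
\mathcal R_{rs}=R_{rksl}t^kt^l,\quad\mathcal H_{rs}=H_{rsk}t^k.\tag{7}$$

Our convention makes $\mathcal R$ positive on a sphere. The assumption on $\gamma$ says that $-\partial_\sigma^2-\mathcal R$ is positive, so (7) describes stable oscillators.

At Euclidean frequency $\nu$, the fluctuation operator is

$$L_\nu=-\partial_\sigma^2+\nu^2-\nu\mathcal H-\mathcal R.$$

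Its symmetric part is positive, and $L_{-\nu}=L_\nu^T$. Let the $n\times n$ matrix $J_\nu$ solve

$$J_\nu''=(\nu^2-\nu\mathcal H-\mathcal R)J_\nu,\qquad J_\nu(0)=0,\quad J'_\nu(0)=1.\tag{8}$$

By the Gelfand–Yaglom formula [17], the ratio of the Dirichlet determinant of $L_\nu$ to its flat value is the corresponding ratio of $\det J_\nu(\ell)$. Its logarithm is

$$\mathcal D_\nu=\log\det J_\nu(\ell)-n\log\frac{\sinh\nu\ell}{\nu}.\tag{9}$$

The vacuum energy exceeds its flat value by $\frac1{2\pi}\int_0^\infty\mathcal D_\nu\,d\nu$, and the flat value accounts for $-c/24$ at this order. Hence

$$\boxed{\;h=\frac{\ell^2}{4\pi^2\alpha'}+\mathcal E+O(\alpha'),\qquad \mathcal E=\frac{\ell}{2\pi^2}\int_0^\infty\mathcal D_\nu\,d\nu\;}\tag{10}$$

To check convergence we use $U=J'J^{-1}$, which satisfies $U'+U^2=\nu^2-\nu\mathcal H-\mathcal R$. For large $\nu$ one finds $U=\nu-\frac12\mathcal H+U_1/\nu+\dots$, with $\operatorname{tr}U_1=-\frac12\operatorname{tr}(\mathcal R+\frac14\mathcal H^2)$. The initial condition in (8) multiplies the growing solution by $(2\nu-\mathcal H(0)+O(1/\nu))^{-1}$. Since $\operatorname{tr}\mathcal H=0$, this affects (9) only at order $\nu^{-2}$. Therefore

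$$\mathcal D_\nu=-\frac1{2\nu}\int_0^\ell\big(R_{ij}-\tfrac14H_{ikl}H_j{}^{kl}\big)t^it^j\,d\sigma+O(\nu^{-2}).\tag{11}$$

By (6) the integral equals $-2[t^i\partial_i\Phi]_0^\ell=0$. The bulk and brane equations together make $\mathcal E$ finite. A similar cancellation occurs for strings in plane waves [18].

Eq. (10) refers to the scheme defined by a cutoff on $\nu$. Other schemes differ by adding multiples of $\alpha'R_{ij}$ and $\alpha'H_{ikl}H_j{}^{kl}$ to $G_{ij}$. For $H=0$ there is no ambiguity, again by (6).

We can now write down the β-functions. For $\partial^MA_{M,ab}=0$, the operator multiplying the gauge field at momentum $p$ has dimension $1+\alpha'p^2+h$. The off-diagonal positions excite the lowest modes of $\xi$. The longitudinal one is a gauge degree of freedom. The transverse ones, $\varphi_r$, have frequencies $\omega_r$ determined by $\det J_{i\omega_r}(\ell)=0$, where we take the $n$ roots with $\ell\omega_r\to\pi$ as $\ell\to0$. Thus

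$$\beta^{(A)}_{L,ab}=(\alpha'\partial^2-h)A_{L,ab},\qquad
\beta^{(\varphi)}_r=\Big(\alpha'\partial^2-h+1-\frac{\ell\omega_r}\pi\Big)\varphi_r.\tag{12}$$

In particular, the gauge boson mass is given by $\alpha'm^2=h$.

For the type II string with $H=0$, the quadratic fermion action contains only the connection pulled back by $\gamma$, which vanishes in our frame. The fermions are free at this order and leave $\mathcal E$ unchanged. The lowest GSO-allowed NS states are created by $\psi_{-1/2}$, so vectors and scalars all have $\alpha'm^2=h$.

The bosonic $SU(2)$ WZW model provides a check at finite separation. On a sphere of radius $r$ we have $\mathcal R=r^{-2}$, and $\mathcal H$ has eigenvalues $\pm2i/r$. Then

$$\det J_\nu(\ell)=\frac{|\sinh(\nu+i/r)\ell|^2}{\nu^2+r^{-2}}.$$

With $\theta=\ell/r=\pi\lambda$, the frequencies are $\ell\omega/\pi=j\pm\lambda$, $j=1,2,\dots$, and

$$\ell\int_0^\infty\mathcal D_\nu\,d\nu=\sum_{j\ge1}\frac{1-\cos2j\theta}{j^2}-\pi\theta=-\theta^2 .$$

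Eq. (10) gives $h=(r^2/\alpha'-2)\lambda^2/4$. The exact spectrum between two point-like branes is the twisted vacuum module, with energies $L_0+\lambda J^3_0+k\lambda^2/4$ [19]. Both the frequencies and the full $\lambda$-dependence of $h$ agree, with the usual shift $r^2=(k+2)\alpha'$.

## 4 The mass term in Ricci-flat space

Let $H=0$ and $\Phi$ be constant. Then $\operatorname{tr}\mathcal R=0$ at leading order in $\alpha'$, and the branes can sit anywhere. We determine the sign of $\mathcal E$ by adapting the Riccati argument behind Bishop's volume comparison [20].

Positivity of $L_\nu$ on every subinterval $[0,\sigma]$ makes $J_\nu(\sigma)$ invertible for $0<\sigma\le\ell$. The Wronskian $J^TJ'-J'^TJ$ vanishes, so

$$V_\nu=J_\nu'J_\nu^{-1}-\nu\coth\nu\sigma$$

is a real symmetric matrix. It vanishes at $\sigma=0$ and obeys

$$V_\nu'+2\nu\coth(\nu\sigma)V_\nu+V_\nu^2=-\mathcal R.\tag{13}$$

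Taking the trace removes the curvature, and we get

$$\operatorname{tr}V_\nu(\sigma)=-\int_0^\sigma\frac{\sinh^2\nu\sigma'}{\sinh^2\nu\sigma}\operatorname{tr}V_\nu^2(\sigma')\,d\sigma'.\tag{14}$$

By (9), $\mathcal D_\nu=\int_0^\ell\operatorname{tr}V_\nu\,d\sigma$. Inserting (14) and interchanging the integrations gives

$$\boxed{\;\mathcal E=-\frac\ell{2\pi^2}\int_0^\infty d\nu\int_0^\ell d\sigma\;\frac{\sinh\nu\sigma\,\sinh\nu(\ell-\sigma)}{\nu\sinh\nu\ell}\,\operatorname{tr}V_\nu^2(\sigma)\;\le\;0\;}\tag{15}$$

Equality requires $V_\nu=0$, which by (13) means $\mathcal R=0$ along $\gamma$. If this holds for all short geodesics, then all sectional curvatures vanish.

For small separation it is convenient to rescale $\gamma$ to the unit interval. With $\kappa=\ell^2\mathcal R$ and the Dirichlet Green operator $\mathcal G_\nu=(-\partial^2+\nu^2)^{-1}$ of that interval, (10) reads

$$\mathcal E=-\frac1{2\pi^2}\sum_{j\ge2}\frac1j\int_0^\infty d\nu\,\operatorname{Tr}(\mathcal G_\nu\kappa)^j.\tag{16}$$

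The term $j=1$ is absent by Ricci flatness. The series converges for $\sup\|\kappa\|<\pi^2$, because $\|\mathcal G_\nu\|\le\pi^{-2}$ and

$$\int_0^\infty\operatorname{Tr}\mathcal G_\nu^2\,d\nu=\sum_{q\ge1}\frac{\pi}{4(q\pi)^3}=\frac{\zeta(3)}{4\pi^2}.$$

Evaluate $\mathcal R$ at the midpoint of $\gamma$. The term of order $\ell^5$ then cancels by reflection, and

$$\mathcal E=-\frac{\zeta(3)}{16\pi^4}\,\ell^4\operatorname{tr}\mathcal R^2+O(\ell^6).\tag{17}$$

In terms of the Higgs value $\phi^i=\ell t^i/2\pi\alpha'$, this is the mass shift

$$\delta m^2=-\zeta(3)\,\alpha'^3\,R_{kilj}R^k{}_m{}^l{}_n\,\phi^i\phi^j\phi^m\phi^n .$$

No change $G\to G+\alpha'T$ of the metric can absorb $\mathcal E$. Such a change alters $h$ by $\ell^2T_{ij}t^it^j/4\pi^2$ at small $\ell$, whereas (17) starts at $\ell^4$. This forces $T=0$.

We arrive at the following result, for both the bosonic and the type II string. *In a Ricci-flat background, the one-loop term lowers the gauge boson mass below $\ell/2\pi\alpha'$ unless $\mathcal R$ vanishes along the geodesic. The mass axiom holds at one loop for all nearby pairs of branes only if $\mathcal M$ is flat.*

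## 5 The ordering problem

We now ask which matrix expressions reproduce these masses. Write $x,y$ for the two brane positions, $\Delta=x-y$, and

$$\mu(x,y)=(2\pi\alpha'm)^2=\ell^2+4\pi^2\alpha'\mathcal E .$$

For a power series $T(x,y)=\sum P(x)Q(y)$ with monomials $P,Q$, define

$$T\circ W=\sum\operatorname{Sym}P(f)\;W\operatorname{Sym}Q(f).$$

For diagonal $f$, this multiplies $W_{ab}$ by $T(x_a,x_b)$.

A gauge covariant form of the first equation in (12) is then

$$\beta^{(A)}_L=\alpha'D^MF_{ML}+\frac i{4\pi^2\alpha'}[f^i,\hat G_{ij}\circ D_Lf^j],\qquad
\hat G_{ij}=-\frac12\int_0^1\!\!\int_0^1 du\,dv\,\frac{\partial^2\mu}{\partial x^i\partial y^j}(y+u\Delta,\,y+v\Delta).\tag{18}$$

Indeed $\hat G_{ij}\Delta^i\Delta^j=\mu$, because $\mu$ is symmetric and vanishes at $x=y$.

Full symmetrization would instead give $\hat G=\int_0^1G(y+u\Delta)\,du$. Then $\mu$ would be the energy of the straight coordinate line, which is at least $\ell^2$. By (15), symmetrization cannot give the one-loop mass in any coordinate system if $\mathcal M$ is Ricci-flat and curved.

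With supersymmetry the problem is more restrictive, since the vector and scalar masses must all come from one Kähler potential. Let $\mathcal M$ be a Ricci-flat Kähler threefold, with $ds^2=g_{i\bar j}dz^id\bar z^j$ and real analytic potential $K$. We choose holomorphic coordinates with $\det g=1$ and $g(0)=1$. The chiral fields are matrices $Z^i$, with $\bar Z^i=(Z^i)^\dagger$. As in [13], the gauge kinetic term is canonical and the superpotential is $\operatorname{tr}Z^1[Z^2,Z^3]$.

One looks for a real single-trace potential $K_N$ that reduces to $\sum_aK(z_a)$ on diagonal matrices. Its off-diagonal metric

$$\hat g_{i\bar j}(x,y)=\frac{\partial^2K_N}{\partial Z^i_{12}\,\partial\bar Z^j_{21}}\bigg|_{Z=\operatorname{diag}(x,y,\dots)}$$

has to satisfy

$$\hat g_{i\bar j}\Delta^i\bar\Delta^j=\mu,\qquad\det\hat g=1.\tag{19}$$

For $\mu=\ell^2$ these are eqs. (5.2) and (5.3) of [13]. Our solution will have $\hat g(x,y)=\hat g(y,x)$. A unimodular change of frame then makes $\hat g=1$ without changing $\epsilon_{ijk}$. This reduces the mass matrix to the flat one with $|\Delta|^2$ replaced by $\mu$, so all off-diagonal fields have the same mass.

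For the moment let $\mu$ be any symmetric real analytic function. We treat $x,\bar x,y,\bar y$ as independent variables near the origin. Let $I$ and $\bar I$ be the ideals generated by the $\Delta^i$ and the $\bar\Delta^i$. They are monomial ideals in different variables, so $I^2\cap\bar I^2=I^2\bar I^2$.

**The symmetrized trace.** Testing on exponentials, for which the symmetrized trace is $\operatorname{tr}e^{k\cdot Z+\bar k\cdot\bar Z}$, shows that $\operatorname{STr}K$ has

$$\hat g^0_{i\bar j}=\int_0^1g_{i\bar j}(y+u\Delta,\bar y+u\bar\Delta)\,du .$$

Thus $\mu_0=\hat g^0_{i\bar j}\Delta^i\bar\Delta^j$ and $\ell^2$ are the values of $\int_0^1g_{i\bar j}\dot z^i\dot{\bar z}^jdu$ on the straight line and on the geodesic.

For both paths, $\bar z(u)-\bar y\in\bar I$. Modulo $\bar I^2$ the integrand is therefore $\dot w_j\dot{\bar z}^j$, where $w_j(z)=\partial_{\bar j}K(z,\bar y)$. On the straight line $\dot{\bar z}$ is constant. On the geodesic, $\dot w_j$ is constant modulo $\bar I$, by the geodesic equation. Both integrals hence equal $(w_j(x)-w_j(y))\bar\Delta^j$ modulo $\bar I^2$. Together with the conjugate statement this gives

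$$\ell^2-\mu_0\in I^2\bar I^2.\tag{20}$$

No other ordering can change this part of the mass. Any single-trace $K_N$ is invariant under simultaneous complex conjugation $Z\to gZg^{-1}$, $\bar Z\to g\bar Zg^{-1}$ by $g\in GL(N)$. At $\bar Z=\bar y\,1$, the matrix $\partial K_N/\partial\bar Z^j$ is therefore an equivariant function of $Z$, with diagonal entries $w_j(z_a)$. Varying it by $\delta Z=[Z,E_{12}]$ gives $\hat g_{i\bar j}\Delta^i=w_j(x)-w_j(y)$ modulo $\bar I$. Consequently (19) requires

$$\mu-\ell^2\in I^2\bar I^2.\tag{21}$$

We show that this condition is also sufficient.

**The commutator terms.** By (20) and (21) we can write

$$\mu-\mu_0=S_{ik\bar j\bar l}\,\Delta^i\Delta^k\bar\Delta^j\bar\Delta^l$$

with analytic $S$. By averaging, we make $S$ symmetric in $ik$, in $\bar j\bar l$ and in $x\leftrightarrow y$, and Hermitian in the two index pairs.

Let $b(x,y)$ be a complex symmetric and $c(x,y)$ a Hermitian $3\times3$ matrix, both symmetric in $x\leftrightarrow y$. With $F_m=\frac12\epsilon_{ikm}[Z^k,Z^i]$, and $\circ$ now formed with $Z,\bar Z$, set

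$$K_N=\operatorname{STr}K+\operatorname{Re}\operatorname{tr}\Big\{\tfrac12\big(S_{ik\bar j\bar l}\circ[Z^i,\bar Z^l]\big)[Z^k,\bar Z^j]+(c_{mn}\circ F_m)F_n^\dagger+2\big(b_{kl}\circ[Z^k,Z^j]\big)[\bar Z^j,Z^l]\Big\}.\tag{22}$$

Terms like the first are used in [11], and terms like the last occur at sixth order in [13]. All added terms vanish on diagonal matrices.

To first order in the off-diagonal entries,

$$[Z^A,Z^B]_{12}=\Delta^AZ^B_{12}-\Delta^BZ^A_{12},\qquad [Z^A,Z^B]_{21}=-\Delta^AZ^B_{21}+\Delta^BZ^A_{21},$$

for barred or unbarred indices $A,B$. Collecting the coefficient of $Z^i_{12}\bar Z^j_{21}$ in (22), we find $\hat g=\hat g^1+e$, with

$$\begin{aligned}
\hat g^1_{i\bar j}&=\hat g^0_{i\bar j}+S_{ik\bar j\bar l}\Delta^k\bar\Delta^l,\\
e_{i\bar j}&=\epsilon_{ikm}\epsilon_{jln}c_{mn}\Delta^k\bar\Delta^l+\big(\delta_{ij}b_{kl}\Delta^k\Delta^l-b_{il}\Delta^l\Delta^j+\text{h.c.}\big).
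\end{aligned}\tag{23}$$

Since $e_{i\bar j}\Delta^i\bar\Delta^j=0$, the first condition in (19) holds for all $b$ and $c$.

**The determinant.** The function $\det\hat g^1-1$ is symmetric in $x\leftrightarrow y$. It vanishes at $x=y$, because $\det g=1$. It therefore vanishes there to second order, and we can write it as a real quadratic form $\rho(\Delta)$ whose coefficients are analytic and symmetric in $x,y$. Jacobi's formula gives the identity

$$\det\hat g-1=\rho(\Delta)+\operatorname{tr}(Ce),\qquad C=\int_0^1\operatorname{adj}(\hat g^1+ue)\,du,\tag{24}$$

where adj denotes the adjugate matrix.

Regard the right hand side as a quadratic form in the six real components of $\Delta$, with $C$ included in the coefficients. We require all 21 coefficients to vanish. These are 21 real analytic equations for the $12+9$ real components of $b$ and $c$.

At $x=y=0$ we have $C=1$ for all $b,c$. There the equations are linear, and their linear part is read off from

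$$\operatorname{tr}e=(\delta_{kl}\operatorname{tr}c-c_{lk})\Delta^k\bar\Delta^l+4\operatorname{Re}(b_{kl}\Delta^k\Delta^l).\tag{25}$$

The map $c\mapsto(\operatorname{tr}c)1-c^T$ is invertible, so (25) maps the pairs $(b,c)$ bijectively onto the real quadratic forms. The analytic implicit function theorem now gives a locally unique solution $b(x,y),c(x,y)$. The equations are invariant under $x\leftrightarrow y$, so by uniqueness the solution is too. This establishes (19).

All coefficient functions in (22) are convergent power series. Hence $K_N$ converges for sufficiently small operator norms $\|Z^i\|$, with a bound independent of $N$.

**The vacua.** Near the origin, where the Kähler metric is positive, there are no unwanted vacua. The F-terms force the $Z^i$ to commute, so a unitary transformation makes them upper triangular. Along the complex gauge orbit $Z_{ab}\to e^{(a-b)u}Z_{ab}$, $u\ge0$, they tend to diagonal matrices, and $dK_N/du$ tends to zero. The second derivative of $K_N$ is proportional to the squared Kähler norm of the velocity. So the D-term $dK_N/du|_{u=0}$ vanishes only if the $Z^i$ were already diagonal. Conversely, diagonal matrices solve all F- and D-term equations. The moduli space is therefore locally $\mathcal M^N/S_N$, as the axioms demand.

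**The string mass.** It remains to check (21) for $\mu=\ell^2+4\pi^2\alpha'\mathcal E$. The series (16) also converges for complexified endpoints near the origin, so $\mathcal E$ is analytic. It is symmetric in $x\leftrightarrow y$.

In a parallel unitary frame, $\kappa$ is quadratic in the components $v^i,\bar v^i$ of the velocity of the geodesic. Here $v^i\in I$, since $z(u)$ is constant when $\Delta=0$, and likewise $\bar v^i\in\bar I$. A Kähler curvature tensor is invariant under a common phase rotation of the holomorphic frame vectors. At fixed curvature, replacing $v$ by $e^{i\vartheta}v$ thus only conjugates $\kappa$ by a constant rotation.

A trace of $j$ factors of $\kappa$ therefore has degree $j$ in $v$ and degree $j$ in $\bar v$. Since (16) starts at $j=2$, we get $\mathcal E\in I^2\bar I^2$. The term $j=1$, which could have violated (21), is exactly the one removed by Ricci flatness.

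The outcome of this section is the following. *Near any point of a Ricci-flat Kähler threefold, a convergent single-trace Kähler potential satisfying (19) exists if and only if $\mu-\ell^2\in I^2\bar I^2$. The choice $\mu=\ell^2$ proves the conjecture of [13] to all orders. The choice $\mu=\ell^2+4\pi^2\alpha'\mathcal E$ gives a supersymmetric matrix action with the one-loop masses of the type II string.*

Our curved space calculation is linear in the off-diagonal fields and concerns branes that are point-like in $\mathcal M$. It does not fix terms in the action with three or more commutators, and the masses alone do not single out (22) among the solutions of (19). For that one would need the operator products of the boundary condition changing fields, and their dependence on slowly varying brane positions.
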